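\documentclass[english,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{statement}{}
\newcommand{\ep}{\hspace*{\fill}$\lozenge$}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ct}{ct}

\title{Simple Hecke modules from generalised Magnus modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 20F36; Secondary 20C08, 32S40}
\keywords{Braid Group, Magnus Representation, Hecke Algebra, Specht Module}

\begin{document}

\begin{abstract}
To a partition $\lambda$ of $n$ we attach a generalised Magnus module over the braid group $B_n$, the top homology of a coloured braid group with coefficients of rank one. Over every field and for every parameter $q\neq 0,1$, its quotient by the radical of the intersection form is the Dipper--James module $D^\lambda$. Thus all simple modules of the Hecke algebra arise in this way, also at roots of unity and in positive characteristic. After a renormalisation of the form, the same holds for the modular representations of the symmetric group.
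\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note shows that every simple module of the Hecke algebra $\HH_n(q)$ of type $A$ is a canonical quotient of a generalised Magnus module with abelian coefficients.

M.~L\"udde \cite{Lu} interpreted Magnus' representations as first homology groups of a free group. He replaced the free group by the pure braid group $F_{n,m}$ of $m$ points in the $n$-fold punctured plane and constructed a free resolution over it; see also \cite{CS}. From this he deduced that the $B_n$ modules $H_m(F_{n,m},\chi)$, for complex characters $\chi$, contain the construction of R.~J.~Lawrence \cite{La90}. The Hecke algebra representations obtained there belong to Young diagrams with two rows.

Lawrence later treated all diagrams, for generic complex $q$, cf.~\cite{La96}. S.~Bigelow compared the intersection form for generic $q$ with the form of R.~Dipper and G.~James, cf.~\cite{Bi02}. In \cite{Bi04} he proposed to obtain all simple modules for non-generic $q$ as images of homology in Borel--Moore homology. His procedure adds one row at a time and uses non-abelian coefficients. He proved that it yields Hecke modules, but their identification was left as a conjecture, supported by the diagrams $(n)$, $(n-1,1)$ and $(n-2,2)$. Over $\C$, conformal blocks are known to embed into twisted cohomology, cf.~\cite{Be}. For the vector representation of $\mathfrak{sl}_r$ and $q$ of order $e$, this concerns only the diagrams with at most $r$ rows and $\lambda_1-\lambda_r\leq e-r$.

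We keep to abelian coefficients and treat all rows at once. Let $\lambda=(\lambda_1,\ldots,\lambda_r)$ be a partition of $n$. Let $X_\lambda$ be the space of configurations, in the $n$-fold punctured plane, of $m_c=\lambda_{c+1}+\ldots+\lambda_r$ unordered points of colour $c$, for $1\leq c<r$. All $m=\sum m_c$ points are distinct, and the punctures have colour $0$. Let $\LL$ be the local system of rank one with monodromy $-q$ for the exchange of two points of equal colour, $q^{-1}$ for a full turn of two points of adjacent colours, and $1$ for more distant colours. Our main result, statement (\ref{Main}), is that over any field and for any $q\neq0,1$
$$
\Image\bigl(H_m(X_\lambda,\LL)\rightarrow H_m^{\BM}(X_\lambda,\LL)\bigr)\simeq
\begin{cases}
D^\lambda, & \lambda \text{ is $e$-regular},\\
0, & \text{otherwise},
\end{cases}
$$
where $e$ is the order of $q$. The remaining value $q=1$ is covered by statement (\ref{Symmetric}). It also follows that $D^\lambda$ is a composition factor of Bigelow's module. Conjecture 6.1 of \cite{Bi04}, which equates the two, is a different assertion and is not claimed here.

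The proof has two parts. First we map $H_m(X_\lambda,\LL)$ into the Specht module, preserving the forms up to the factor $(1-q)^m$. The cells and operators used for this come from the homological models of quantum groups, cf.~\cite{FW,SV,BFS,Mar,BM}; the formulae we need are derived below. Then we show that this map is onto for regular $\lambda$. This is the main step. Compact cycles are usually obtained by regularising chambers, which requires division by numbers $q^l-1$ that vanish at roots of unity. We use James' ladders \cite{Ja} to cut the configuration into pieces so small that these denominators do not occur.

\section{Generalities on the Hecke algebra}

Throughout, $R$ is an integral domain with a unit $q$, so it is an algebra over $\Lambda=\Z[q^{\pm1}]$. We put $[l]=(q^l-1)/(q-1)\in\Lambda$ and $[k]!=[1]\cdots[k]$. The Hecke algebra $\HH_n$ is the quotient of $RB_n$ by the relations $(\tau_a-q)(\tau_a+1)=0$, where the $\tau_a$ are Artin's generators. The Jucys--Murphy elements $J_a\in\HH_n$ are defined over $\Lambda$ by
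$$
q^{1-a}\,\tau_{a-1}\cdots\tau_1\tau_1\cdots\tau_{a-1}=1+(q-1)J_a .
$$

Let $V$ be free with basis $v_1,\ldots,v_r$. The basis $v_\bi$ of $V^{\otimes n}$ is indexed by words $\bi=(i_1,\ldots,i_n)$. The generator $\tau_a$ acts on the places $a,a+1$ by
\begin{equation}\label{Action}
v_i\otimes v_j\mapsto
\begin{cases}
q\,v_i\otimes v_j, & i=j,\\
v_j\otimes v_i, & i<j,\\
q\,v_j\otimes v_i+(q-1)\,v_i\otimes v_j, & i>j.
\end{cases}
\end{equation}
It is self-adjoint for the form in which the $v_\bi$ are orthogonal and $\langle v_\bi,v_\bi\rangle=q^{\inv(\bi)}$, where $\inv$ counts inversions. For a composition $\nu$ of $n$, the words with $\nu_c$ letters $c$ span the permutation module $M^\nu$. It is generated by its weakly increasing word.

For $1\leq c<r$ and $1\leq k\leq\lambda_{c+1}$ there is a homomorphism
$$
\psi_{c,k}:M^\lambda\rightarrow M^{(\ldots,\lambda_c+k,\lambda_{c+1}-k,\ldots)} .
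$$
It sends the increasing word to the sum of all words obtained from it by changing $k$ of the letters $c+1$ into $c$.

For a field, $e$ denotes the least positive integer with $[e]=0$, or $\infty$ if there is none. A partition is $e$-regular if each nonzero part occurs fewer than $e$ times. The box $(i,c)$ in row $i$ and column $c$ has content $\ct(i,c)=c-i$. We write a standard tableau as the sequence of its boxes, and $\nu\vartriangleright\lambda$ for strict dominance.

\begin{statement}[R.~Dipper, G.~James]\label{DJ}
The Specht module $S^\lambda\leq M^\lambda$ is a direct summand as an $R$ module, and its formation commutes with change of rings. If $R$ is a field, the following hold.
\begin{enumerate}
\item[(a)] $S^\lambda=\bigcap_{c,k}\Ker(\psi_{c,k})$.
\item[(b)] Every submodule of $M^\lambda$ contains $S^\lambda$ or is orthogonal to it.
\item[(c)] $D^\lambda=S^\lambda/(S^\lambda\cap S^{\lambda\perp})$ is nonzero exactly if $\lambda$ is $e$-regular. The nonzero $D^\lambda$ are absolutely simple and form a complete list of simple $\HH_n$ modules.
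\item[(d)] The composition factors of $S^\lambda\cap S^{\lambda\perp}$ are modules $D^\nu$ with $\nu\vartriangleright\lambda$.
\item[(e)] The $J_a$ act triangularly on $S^\lambda$. Their joint eigenvalues are the sequences $([\ct b_1],\ldots,[\ct b_n])$ for the standard tableaux $(b_1,\ldots,b_n)$ of shape $\lambda$.
\end{enumerate}
\end{statement}
Cf.~\cite{DJ86}, sections 4--7, and for (e) \cite{DJ87}, section 3.
\ep

\begin{statement}\label{Lowering}
Let $\bi\pm1_a$ arise from $\bi$ by changing the letter $i_a$ into $i_a\pm1$. For $1\leq c<r$ the operator
$$
f_c\,v_\bi=\sum_{a:\ i_a=c}q^{-\#\{b>a;\ i_b=c+1\}}\,v_{\bi+1_a}
$$
commutes with $\HH_n$. As a map into $M^\lambda$, its power $f_c^k$ equals $[k]!\,\psi_{c,k}^*$ up to a power of $q$, where $*$ denotes the adjoint.
\end{statement}
Since $\tau_a$ only rearranges the letters in the places $a,a+1$, the first claim reduces to $n=2$. There $f_c$ sends $v_c\otimes v_c$ to the $q$-eigenvector $v_{c+1}\otimes v_c+v_c\otimes v_{c+1}$. It sends $v_c\otimes v_{c+1}$ and $v_{c+1}\otimes v_c$ to $q^{-1}$ and $1$ times $v_{c+1}\otimes v_{c+1}$. Any other word is killed, or has one letter changed without a change in the relative order of the two letters. Each case is compatible with (\ref{Action}).

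Counting inversions gives, for $v_\bi\in M^\nu$,
$$
f_c^*\,v_\bi=q^{1-\nu_{c+1}}\sum_{a:\ i_a=c+1}q^{\#\{b>a;\ i_b=c\}}\,v_{\bi-1_a}.
$$
Apply this $k$ times to the increasing word of $M^\lambda$. Apart from a common power of $q$, the $k!$ orders in which $k$ given letters can be changed contribute $[k]!$. As this word generates $M^\lambda$, the second claim follows.
\ep

\section{Magnus modules of coloured braid groups}

Consider all configurations of distinct points in $\C$ with colours in $\{0,\ldots,r-1\}$. Set
$$
\chi(c,c)=q,\qquad \chi(c,c+1)=q^{-1},\qquad \chi(c,d)=1\ \text{ otherwise}.
$$
We define a local system $\LL$ of free $R$ modules of rank one. It has a locally constant generator $s$ wherever the real parts of the points are distinct. Let a point of colour $c$ pass a point of colour $d$ from left to right. Parallel transport then takes $s$ to
\begin{equation}\label{Transport}
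\pm\chi(c,d)\,s\quad\text{if it passes below},\qquad
\pm\chi(d,c)^{-1}s\quad\text{if it passes above}.
\end{equation}
The sign is $-$ exactly if $c,d\geq1$. These scalars obey the braid relations, so $\LL$ is well defined. Its monodromy is the one described in the introduction, and a half turn of two punctures has monodromy $q$.

We place the punctures at $z_a=a$, $1\leq a\leq n$, in the square $Q=[-n-1,n+1]^2$. For a subset $\Sigma$ of the punctured square, $C(\Sigma)$ is the space of configurations in $\Sigma$ with $m_c$ points of colour $c\geq1$. We take $X=X_\lambda$ to be this space for the punctured open square. A braid acts on homology by an isotopy supported in the interior of $Q$, together with parallel transport in $\LL$. Here $\tau_a$ is the counterclockwise half turn. Coefficients in $\LL$ are understood from now on.

\begin{statement}\label{Magnus}
Let $G_\lambda=\pi_1(X)$, and let $\chi$ also denote the monodromy character of $\LL$. Then $F_{n,m}$ is normal in $G_\lambda$ with quotient $S=S_{m_1}\times\ldots\times S_{m_{r-1}}$, and as $B_n$ modules
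$$
H_m(X)\simeq H_m(G_\lambda,\chi)\simeq H_m(F_{n,m},\chi)^S .
$$
\end{statement}
Ordering the points defines an $S$ covering of $X$, which is an Eilenberg--MacLane space for $F_{n,m}$, cf.~\cite{Lu}, section 3. This gives the first isomorphism. $X$ is homeomorphic to a smooth affine variety of dimension $m$, so it is homotopy equivalent to an $m$-dimensional complex. The transfer identifies the chains of this complex with the invariant chains of its covering. In degree $m$ homology is a kernel, so it commutes with taking invariants.
\ep

Thus $H_m(X)$ is a generalised Magnus module in the sense of \cite{Lu}. It is also a submodule of one of the modules $H_m(F_{n,m},\chi)$ studied there, up to the passage from right to left modules and a rescaling of the $\tau_a$ by $q$.

Following \cite{Bi02}, we use complex conjugation to obtain a bilinear intersection form. For a configuration $x$ with distinct real parts, let $g(x)$ count the pairs of points, punctures included, in which the colour of the left point exceeds that of the right point by one. The rule $s(x)\otimes s(\bar x)\mapsto q^{g(x)}$ is compatible with (\ref{Transport}). Indeed, when $c$ passes $d$ from left to right, $q^g$ is multiplied by $\chi(d,c)\chi(c,d)^{-1}$. So conjugation carries $\LL$ to its dual, and we can define
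$$
(Z,y)=Z\cdot\bar y\in R,\qquad Z\in H_m(X),\quad y\in H_m^{\BM}(X).
$$
Over a field this pairing is perfect, by Poincar\'e duality. Conjugation inverts $\tau_a$, hence
\begin{equation}\label{Adjoint}
(\tau_aZ,y)=(Z,\tau_ay).
\end{equation}
Let $\iota:H_m(X)\rightarrow H_m^{\BM}(X)$ be the natural map. The intersection form is $(Z,\iota Z')$.

From each $z_a$ draw a straight ray to the top side of $Q$, slanted very slightly to the right. Let $w=(w_1,\ldots,w_n)$ be a sequence of words in the colours $1,\ldots,r-1$. The open cell $U_w$ consists of the configurations on the rays in which the $a$-th ray carries the colours $w_a$, read from $z_a$ outwards. It has the coefficient $s$. It is oriented by the heights of the points, taken from left to right.

We also surround the $a$-th ray by thin nested U-shaped arcs with ends on the top side, coloured by $w_a$ from the inside outwards and oriented counterclockwise. Placing one point on each arc gives a cube $N_w$. Where all points lie on the right hand strands, we give it the coefficient $s$ and order its coordinates from left to right.

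Let $\Sigma^+$ be the punctured square $Q$ without its closed top side. Let $\Sigma^-$ be the punctured open square together with the open top side. The next statement is a version of \cite{Bi04}, lemma 3.1, and of \cite{AP}.

\begin{statement}\label{Bases}
The $U_w$ are a basis of $H_m^{\BM}(C(\Sigma^+))$. The $N_w$ are a basis of $H_m(C(\Sigma^-),\partial C(\Sigma^-))$, dual up to units to the conjugate cells $\bar U_w$.
\end{statement}
The complement of the rays in $\Sigma^+$ is homeomorphic to a closed half plane. A space of nonempty configurations in a closed half plane has a factor $[0,\infty)$, given by the least distance to the boundary. Filter $C(\Sigma^+)$ by the number of points off the rays. Every stratum with such points has a factor $[0,\infty)$, and so has no Borel--Moore homology. The remaining stratum is the disjoint union of the cells $U_w$.

In the same way, the Borel--Moore homology of $C(\Sigma^-)$ with the dual coefficients is concentrated in degree $m$ and has the basis $\bar U_w$. By Poincar\'e--Lefschetz duality, the relative homology group is its dual module. Each arc around $z_a$ crosses the $a$-th conjugate ray once and misses the others. So $N_w$ meets $\bar U_{w'}$ only if $w=w'$, and then transversally in one point.
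\ep

To a word $\bi$ of $V^{\otimes n}$ we associate the sequence with $w_a=(1,2,\ldots,i_a-1)$, and we write $U_\bi$, $N_\bi$ for the corresponding classes. The words of $M^\lambda$ give exactly $m_c$ points of colour $c$. On $U_\bi$,
$$
g=\sum_{a<b}\min(i_a-1,i_b)=\inv(\bi)+\sum_{a<b}\bigl(\min(i_a,i_b)-1\bigr),
$$
and the last sum depends only on $\lambda$. The point of $N_\bi\cap\bar U_\bi$ can be reached from the right hand strands without changing the order of the real parts. Its intersection sign depends only on $m$. We may therefore rescale the pairing by a constant $\pm q^l$ such that
\begin{equation}\label{Normalised}
N_\bi\cdot\bar U_\bi=q^{\inv(\bi)} .
\end{equation}

\section{The intersection form}

Let $\MM$ be the direct sum of the groups $H_m^{\BM}(C(\Sigma^+))$ over all choices of the numbers $m_c$, and define
$$
\Psi:V^{\otimes n}\rightarrow\MM,\qquad v_\bi\mapsto U_\bi .
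$$
The boundary of $\Sigma^+$ is an open arc, which we orient counterclockwise. The operator $\Phi_c^{(k)}$ on $\MM$ pushes a cycle slightly off this arc and multiplies it by the open simplex of $k$ new points of colour $c$ on the arc. The new coordinates come last. Coefficients are identified by means of $s$ when the new points are on the right side of $Q$, thought of as slanted like the rays. These operators commute with $B_n$, since braids are supported away from the boundary. We write $\Phi_c=\Phi_c^{(1)}$.

By (\ref{Bases}), $\MM$ is free and compatible with change of rings. Identities in $\MM$ may thus be proved over $\Lambda$, where nonzero factors can be cancelled.

\begin{statement}\label{Operators}
We have $\Phi_c\Psi=(1-q)\Psi f_c$. Up to a power of $q$, we have $\Phi_c^{(k)}\Psi=(1-q)^k\Psi\psi_{c,k}^*$ on the domain of $\psi_{c,k}^*$.
\end{statement}
Let the old points range over $U_\bi$, and a new point of colour $c$ over the complement of the rays in $\Sigma^+$. Taking the boundary of this chain expresses $\Phi_cU_\bi$ as a sum over all insertions of the new point into a ray. Each insertion occurs from the right bank with sign $+$ and from the left bank with sign $-$. The signs in (\ref{Transport}) cancel against those from reordering the coordinates.

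To reach the $a$-th ray, the new point passes from right to left below the rays $b>a$. The $b$-th ray contributes $\prod_{l=0}^{i_b-1}\chi(c,l)^{-1}$. This is $q^{-1}$ if $i_b=c+1$, and $1$ otherwise.

The $a$-th ray, with its puncture, carries the colours $0,\ldots,d$, where $d=i_a-1$. Consider insertion just after the colour $j$. On the right bank the new point has passed below $d,\ldots,j+1$. On the left bank it has passed below $d,\ldots,0$ and then returned above $0,\ldots,j$. The two banks together contribute
$$
\prod_{l=j+1}^{d}\chi(c,l)^{-1}\Bigl(1-\prod_{l=0}^{j}\chi(c,l)^{-1}\chi(l,c)^{-1}\Bigr).
$$
The bracket is $1-q$ for $j=c-1$, it is $1-q^{-1}$ for $j=c$, and it vanishes otherwise. If $c\leq d$, these two insertions give the same cell, and they cancel because $q^{-1}(1-q)+(1-q^{-1})=0$. If $c=d+1$, there remains $(1-q)U_{\bi+1_a}$. If $c>d+1$, nothing remains. This proves the first formula.

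The operator $\Phi_c^k$ places $k$ points on $k$ parallel arcs. When the arcs are merged, the cube splits into $k!$ simplices. By (\ref{Transport}), the simplex of a permutation of length $l$ has the coefficient $q^{-l}$. Hence $\Phi_c^k=q^{-k(k-1)/2}[k]!\,\Phi_c^{(k)}$. Now use (\ref{Lowering}) and cancel $[k]!$ over $\Lambda$.
\ep

\begin{statement}\label{Equivariant}
$\Psi$ is a homomorphism of $B_n$ modules.
\end{statement}
The cell $U_\bi$ is a product of cells in vertical strips, and $\tau_a$ is supported in a strip containing only $z_a$ and $z_{a+1}$. So we may assume $n=2$. Over $\Lambda$, let $E$ be the module of all $x\in V\otimes V$ with $\tau_1\Psi x=\Psi\tau_1x$.

In $U_{(1,j)}$ the first ray is empty. The braid moves its puncture from left to right below the colours $0,\ldots,j-1$ of the second ray. Thus $\tau_1U_{(1,1)}=qU_{(1,1)}$, and $\tau_1U_{(1,j)}=U_{(j,1)}$ for $j>1$. This shows $v_1\otimes V\subset E$. By (\ref{Lowering}) and (\ref{Operators}), after cancelling $1-q$, the module $E$ is stable under all $f_c$. Modulo $v_i\otimes V$, the vector $f_i(v_i\otimes v_j)$ is a unit multiple of $v_{i+1}\otimes v_j$. Induction on $i$ gives $E=V\otimes V$.
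\ep

From now on we compose $\Psi$ with restriction to the interior, and regard it as a map $M^\lambda\rightarrow H_m^{\BM}(X)$.

\begin{statement}\label{Theta}
Define $\theta:H_m(X)\rightarrow M^\lambda$ by $\langle\theta Z,x\rangle=(Z,\Psi x)$ for all $x\in M^\lambda$. Then $\theta$ is a homomorphism of $B_n$ modules, and
$$
\iota=(1-q)^m\,\Psi\theta,\qquad
(Z,\iota Z')=(1-q)^m\langle\theta Z,\theta Z'\rangle .
$$
If $q\neq1$ in $R$, the image of $\theta$ lies in $S^\lambda$.
\end{statement}
Equivariance follows from statement (\ref{Equivariant}) and eqn.~(\ref{Adjoint}). The map $\iota$ factors through the relative homology group of (\ref{Bases}). There we can write $Z=\sum_w\zeta_wN_w$, and eqn.~(\ref{Normalised}) gives $\theta Z=\sum_\bi\zeta_\bi v_\bi$.

As a Borel--Moore class, $N_w$ is a product over $n$ strips with one puncture each. For $w_a=(c_1,\ldots,c_k)$, the $a$-th factor is
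$$
\Phi_{c_k}\cdots\Phi_{c_1}\Psi v_1=(1-q)^k\,\Psi f_{c_k}\cdots f_{c_1}v_1 .
$$
This vanishes unless $w_a=(1,\ldots,k)$. So $N_\bi$ maps to $(1-q)^mU_\bi$, and all other $N_w$ map to zero. Both formulae follow.

A class in the image of $\Phi_c^{(k)}$ is supported on the boundary, so its restriction to $X$ is zero. By (\ref{Operators}),
$$
(1-q)^k\langle\psi_{c,k}\theta Z,x\rangle=(1-q)^k(Z,\Psi\psi_{c,k}^*x)=0
$$
for all $x$. If $q\neq1$, then (\ref{DJ})(a) places $\theta Z$ in the Specht module over the field of fractions. Since $S^\lambda$ is a direct summand over $R$, we get $\theta Z\in S^\lambda$.
\ep

\section{Compact cycles for regular partitions}\label{SectionCycles}

In this section $R$ is a local domain with residue field $\Bbbk$, and $e$ refers to $\Bbbk$. Thus $[l]$ is a unit of $R$ for $0<l<e$. We assume
\begin{equation}\label{Hypothesis}
q\neq1\ \text{ in } R,\qquad q^e=1\ \text{ in $R$ if $e<\infty$},
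\end{equation}
and that $\lambda$ is $e$-regular. For a field the second condition holds automatically.

Put $\varepsilon=e$ if $e$ is finite, and $\varepsilon=n+1$ otherwise. The level sets of
$$
h(i,c)=i+(\varepsilon-1)c
$$
are the ladders of \cite{Ja}. List the boxes of $\lambda$ as $b_1,\ldots,b_n$ by increasing $h$, and within each ladder from the bottom to the top. Since $h$ increases strictly along rows and columns, this is a standard tableau. The second part of the next statement is a form of the known triangularity of ladders, cf.~\cite{Ja,LLT}.

\begin{statement}\label{Ladders}
\begin{enumerate}
\item Let $\mu$ be the shape of $b_1,\ldots,b_{a-1}$, and let $b_a$ lie in row $j$. For $i<j$ define $\delta_i\in\{1,\ldots,\varepsilon-1\}$ by $\delta_i\equiv j-i$ modulo $\varepsilon-1$. Then $q^{\mu_j-\mu_i-(j-1-i)}=q^{-\delta_i}$ in $R$.
\item No standard tableau $(b_1',\ldots,b_n')$ of a shape $\nu\vartriangleright\lambda$ satisfies $[\ct b_a']=[\ct b_a]$ in $\Bbbk$ for all $a$.
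\end{enumerate}
\end{statement}
Regularity enters through the implication
\begin{equation}\label{Full}
(j,c)\in\lambda,\quad i<j,\quad h(i,c')\leq h(j,c)\quad\Longrightarrow\quad(i,c')\in\lambda .
\end{equation}
This is clear for $c'\leq c$. If $c'=c+l$ with $l>0$, then $i\leq j-(\varepsilon-1)l$. No $\varepsilon$ nonzero parts of $\lambda$ are equal, so $\lambda_i\geq\lambda_j+l\geq c'$.

1) By (\ref{Full}) and the chosen order, $\mu_i$ is the largest $c'$ with $h(i,c')<h(b_a)$. So $h(b_a)-h(i,\mu_i)$ lies between $1$ and $\varepsilon-1$. It is congruent to $j-i$ modulo $\varepsilon-1$, hence it equals $\delta_i$. As $b_a=(j,\mu_j+1)$, this says
$$
\mu_j-\mu_i-(j-1-i)=\varepsilon(\mu_j+1-\mu_i)-\delta_i .
$$
For finite $e$ we have $q^\varepsilon=1$. For $e=\infty$ we have $\delta_i=j-i$, and therefore $\mu_i=\mu_j+1$.

2) For $e=\infty$ the contents would be equal, and they determine the shape. Let $e$ be finite. Since $\ct\equiv-h$ modulo $e$, we would have $h(b_a')\equiv h(b_a)$. We claim $h(b_a')\leq h(b_a)$. This holds for $a=1$. For $a>1$, the box $b_a'$ has an upper or left neighbour $b_l'$ with $l<a$. By induction,
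$$
h(b_a')\leq h(b_l')+e-1\leq h(b_l)+e-1\leq h(b_a)+e-1,
$$
and the congruence gives the claim. Thus $\sum_\nu h\leq\sum_\lambda h$.

Now list the boxes of $\nu\setminus\lambda$ and those of $\lambda\setminus\nu$ from top to bottom. By dominance, each box of the first list lies in a strictly higher row than the corresponding box of the second. By (\ref{Full}) it has strictly larger $h$. So $\sum_\nu h>\sum_\lambda h$, a contradiction.
\ep

Let $Y_k=(\C\setminus\{0,1\})^k$ have coordinates $u_1,\ldots,u_k$. Put $t_0=1$ and $t_i=u_1\cdots u_i$. Let $Y_k^\circ\subset Y_k$ be the open set on which $t_0,\ldots,t_k$ are distinct. The cell $(1,\infty)^k$ lies in $Y_k^\circ$ and is closed in $Y_k$.

\begin{statement}\label{Piece}
Let $k+1<e$. Give $Y_k$ the local system of rank one with monodromy $q^{-1}$ around $u_i=1$ and $q^{-(k+1-i)}$ around $u_i=0$. Then there is a compact $k$-cycle in $Y_k^\circ$, with coefficients in $R$, whose intersection number with $(1,\infty)^k$ is a unit of $R$.
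\end{statement}
$Y_k^\circ$ is the moduli space of the $k+3$ points $0,t_k,\ldots,t_0,\infty$ on the projective line. Its compactification by stable curves has a boundary with normal crossings. There the closure $P$ of the chamber $(0,1)^k=\{0<t_k<\ldots<t_0\}$ is an associahedron, which is a simple polytope, cf.~\cite{De}. Its facets lie on boundary divisors of two kinds. On the first kind, $t_a,\ldots,t_b$ collide, where $a<b$. Then $u_{a+1}-1,\ldots,u_b-1$ vanish to first order, and the monodromy is $q^{a-b}$. On the second kind, $t_i,\ldots,t_k$ collide with $0$, where $i\geq1$. Then $u_i$ vanishes to first order, and the monodromy is $q^{-(k+1-i)}$. So each facet $D$ has monodromy $\gamma_D=q^{-l}$ with $1\leq l\leq k$, and $\gamma_D-1$ is a unit multiple of $q-1$.

We regularise $P$ in the usual way, cf.~\cite{AK}, section 3.2, at first over the field of fractions. Let $\widetilde Y$ be the real oriented blow-up of the boundary divisors. It is a compact manifold with corners, and the inclusion of its interior $Y_k^\circ$ is a homotopy equivalence. For a face $F$ of $P$, let $T_F$ be the torus of normal directions to the divisors containing $F$. Its circles are based at the directions pointing into $P$. In $\widetilde Y$ form the chain
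$$
\mathrm{reg}\,P=\sum_F\pm\prod_{D\supset F}(\gamma_D-1)^{-1}\;F\times T_F ,
$$
where $F=P$ is included. Near a vertex this is a product of $k$ chains, each consisting of a half line and $(\gamma_D-1)^{-1}$ times a circle at its end; this also fixes the signs. The boundary of such a circle is $\gamma_D-1$ times its base point, so $\mathrm{reg}\,P$ is a cycle. We push it into $Y_k^\circ$. A face lies in at most $k$ facets, hence $(q-1)^k\,\mathrm{reg}\,P$ has coefficients in $R$.

The intersection number may be computed in $Y_k$. The coordinates $u_i$ extend to a continuous map $\widetilde Y\rightarrow(\C\cup\{\infty\})^k$. It sends all terms with $F\neq P$ into the complement of $Y_k$. So the image of $\mathrm{reg}\,P$ in $H_k^{\BM}(Y_k)$ is the class of $(0,1)^k$. In each factor of $Y_k$ the monodromies at $0$, $1$ and $\infty$ differ from $1$, since $k+1<e$. By the K\"unneth formula, $H_k(Y_k)\rightarrow H_k^{\BM}(Y_k)$ is then an isomorphism over the field of fractions. Thus $\mathrm{reg}\,P$ is homologous in $Y_k$ to the product of $k$ regularised intervals $(0,1)$. Each of these meets $(1,\infty)$ once, on its circle around $1$. The intersection number of $\mathrm{reg}\,P$ with $(1,\infty)^k$ is therefore $(q-1)^{-k}$, up to a sign and a power of $q$. The cycle $(q-1)^k\,\mathrm{reg}\,P$ has the required properties.
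\ep

\begin{statement}\label{Cycle}
Let $\bi$ be the word in which $i_a$ is the row of $b_a$. There is a class $Z\in H_m(X)$ such that $\langle\theta Z,v_\bi\rangle$ is a unit of $R$ and $J_a\,\theta Z=[\ct b_a]\,\theta Z$ for all $a$.
\end{statement}
We construct $Z$ as a product of cycles $Z_a$. The cycle $Z_a$ has one point of each colour $1,\ldots,i_a-1$ in the annulus $A_a=\{a-\frac12<|z|<a+\frac12\}$.

Fix $a$, let $j=i_a$ and $d=j-1$, and let $\mu$ be the shape of $b_1,\ldots,b_{a-1}$. Identify $A_a$ with $\C\setminus\{0\}$, preserving orientation, such that $z_a$ becomes $t_0=1$ and the part of the $a$-th conjugate ray in $A_a$ becomes $(1,\infty)$. If $t_c$ is the point of colour $c$, the configuration space in $A_a$ is $Y_d^\circ$.

The disc inside $A_a$ contains $\mu_{c+1}+\ldots+\mu_r$ points of colour $c$, for each $c\geq0$. So the monodromy of $\LL$ around $t_c=0$ is $q^{\mu_{c+1}-\mu_c}$ for $c\geq1$. It is $q^{-1}$ around $t_c=t_{c-1}$, and it is trivial around the other diagonals. Since $t_c-t_{c-1}=t_{c-1}(u_c-1)$, the local system is the restriction of a product of local systems on $Y_d$. The $i$-th factor has monodromy $q^{-1}$ around $u_i=1$. Around $u_i=0$ it has monodromy
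$$
q^{\mu_j-\mu_i-(j-1-i)}=q^{-\delta_i},
$$
by (\ref{Ladders}).

Call $i$ a break if $\delta_i=\varepsilon-1$. Breaks occur only for finite $e$. At a break, a circle $|u_i|=\rho>1$ has monodromy $q^{-e}=1$. It is thus a cycle, and it meets $(1,\infty)$ once. The other indices form maximal intervals. On each of them $\delta_i$ takes the values $k,k-1,\ldots,1$ for some $k$ with $k+1<e$, so (\ref{Piece}) supplies a cycle in these coordinates. Let $Z_a$ be the product of these cycles and of the circles at the breaks.

For large $\rho$, the cycle $Z_a$ lies in $Y_d^\circ$. Indeed, a product $u_l\cdots u_{l'}$ containing a break has modulus greater than $1$, and one without a break differs from $1$ by (\ref{Piece}). The intersection number of $Z_a$ with $(1,\infty)^d$ is a unit.

The annulus $A_a$ meets the $b$-th conjugate ray only if $b\leq a$. Take a configuration of $\bar U_\bi$ with $i_a-1$ points in each $A_a$. By induction on $a$, the points in $A_a$ are exactly those on the $a$-th conjugate ray. Hence $\langle\theta Z,v_\bi\rangle=Z\cdot\bar U_\bi$ is, up to a unit, the product of the intersection numbers just computed. It is a unit.

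The braid $\tau_{a-1}\cdots\tau_1\tau_1\cdots\tau_{a-1}$ moves $z_a$ once counterclockwise around $|z|=a$. We transport $Z$ by rotating all points in $A_a$ rigidly. The chain returns to itself, multiplied by the monodromy of this rotation. Going around the inner points, $z_a$ contributes $q^{a-1+\mu_1}$, and $t_1,\ldots,t_d$ contribute $q^{\mu_j-\mu_1}$. The pairs within $A_a$ contribute $q^{1-j}$. The product is $q^{a-1+\ct b_a}$. Apply $\theta$ and cancel $q-1$ to obtain the eigenvalue of $J_a$.
\ep

\section{The simple modules}

\begin{statement}\label{Onto}
Let $R$ be a local domain satisfying eqn.~(\ref{Hypothesis}), and let $\lambda$ be $e$-regular. Then $\theta:H_m(X_\lambda)\rightarrow S^\lambda$ is onto.
\end{statement}
Take $Z$ from (\ref{Cycle}), and let $x$ be the reduction of $\theta Z$ to the Specht module over $\Bbbk$. It is a nonzero joint eigenvector of the $J_a$, with eigenvalues $[\ct b_a]$. Suppose $x\in S^{\lambda\perp}$. By (\ref{DJ})(d) these eigenvalues then occur in some $D^\nu$ with $\nu\vartriangleright\lambda$, and hence in $S^\nu$. This is excluded by (\ref{DJ})(e) and (\ref{Ladders}). So (\ref{DJ})(b) shows that $x$ generates the Specht module over $\Bbbk$. Nakayama's lemma finishes the proof.
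\ep

We do not know whether the condition $q^e=1$ can be dropped for local rings that are not fields. It is satisfied in all cases needed below.

\begin{statement}[Main theorem]\label{Main}
Let $R$ be any field, let $q\in R\setminus\{0,1\}$ have multiplicative order $e\leq\infty$, and let $\lambda$ be any partition of $n$. The image of
$$
\iota:H_m(X_\lambda,\LL)\rightarrow H_m^{\BM}(X_\lambda,\LL)
$$
is the quotient of the generalised Magnus module $H_m(G_\lambda,\chi)$ by the radical of its intersection form. It is isomorphic to $D^\lambda$ if $\lambda$ is $e$-regular, and it is zero otherwise. The intersection form becomes $(1-q)^m$ times the Dipper--James form. Every simple $\HH_n$ module arises from exactly one $\lambda$.
\end{statement}
The pairing $(Z,y)$ is perfect, so $\Ker(\iota)$ is the radical of the intersection form. By (\ref{Theta}), this form is $(1-q)^m$ times the pull-back of the form on $S^\lambda$. If $\lambda$ is not $e$-regular, the latter vanishes by (\ref{DJ})(c). Otherwise $\theta$ is onto by (\ref{Onto}), and it induces an isomorphism of $H_m(X)/\Ker(\iota)$ with $S^\lambda/(S^\lambda\cap S^{\lambda\perp})$. The last assertion is (\ref{DJ})(c).
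\ep

For $q=1$ and $m>0$ the map $\iota$ vanishes, by (\ref{Theta}). The symmetric group is reached by dividing the form before specialising.

\begin{statement}\label{Symmetric}
Let $p$ be a prime, let $q$ be a primitive complex $p$-th root of unity, and put $R=\Z[q]$, so that $R/(1-q)={\mathbb F}_p$. The form $(1-q)^{-m}(Z,\iota Z')$ on $H_m(X_\lambda)$ takes values in $R$. The quotient of $H_m(X_\lambda)\otimes_R{\mathbb F}_p$ by the radical of the reduced form is the simple ${\mathbb F}_pS_n$ module $D^\lambda$ if $\lambda$ is $p$-regular, and zero otherwise. With $R={\mathbb Q}[q^{\pm1}]$ one obtains the simple ${\mathbb Q}S_n$ modules in the same way.
\end{statement}
By (\ref{Theta}) the form is $\langle\theta Z,\theta Z'\rangle$. The localisation of $R$ at $(1-q)$ satisfies eqn.~(\ref{Hypothesis}), with $e=p$ and $e=\infty$, respectively. Homology commutes with localisation, so (\ref{Onto}) and (\ref{DJ})(c) apply.
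\ep

We close with the comparison to Bigelow's procedure. Let $R$ be a field, $q\neq1$, and $\mu=(\lambda_2,\ldots,\lambda_r)$. Let $B$ be the configuration space of the $m_1$ points of colour $1$. Let $\mathcal D$ be the local system on $B$ with fibre $D^\mu$ in which the half turns of the points act by $-\tau_i$ and a loop around a puncture acts by $q^{-1}$. A half turn of two punctures acts on the fibre by $q$, as before. The image $W$ of $H_{m_1}(B,\mathcal D)$ in $H_{m_1}^{\BM}(B,\mathcal D)$ is the module of \cite{Bi04}, section 6, written in mirror image conventions.

\begin{statement}
If $\lambda$ is $e$-regular, then $D^\lambda$ is a composition factor of $W$.
\end{statement}
Enlarge $X$ to $X'$ by allowing the points of colours $c\geq2$ to meet the punctures. The local system extends to $X'$, and $\iota$ factors through the corresponding map $\iota'$ of $X'$. The space $X'$ is a bundle over $B$ with fibre $X_\mu$, of complex dimension $m'=m-m_1$. Base and fibre are homeomorphic to smooth affine varieties. So their homology vanishes above the middle degree, and their Borel--Moore homology vanishes below it. The Leray spectral sequences therefore identify $\iota'$ with the natural map
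$$
H_{m_1}\bigl(B,H_{m'}(X_\mu)\bigr)\rightarrow H_{m_1}^{\BM}\bigl(B,H_{m'}^{\BM}(X_\mu)\bigr).
$$
By (\ref{Main}) for $\mu$, the map of coefficients factors through $\mathcal D$. Hence $\Image(\iota)\simeq D^\lambda$ is a subquotient of $W$.
\ep

\begin{thebibliography}{DJ86}

\bibitem[AK]{AK} K.~Aomoto and M.~Kita, \emph{Theory of hypergeometric functions}, Springer, 2011.

\bibitem[AP]{AP} C.~Anghel and M.~Palmer, \emph{Lawrence--Bigelow representations, bases and duality}, arXiv:2011.02388.

\bibitem[Be]{Be} P.~Belkale, \emph{Unitarity of the KZ/Hitchin connection on conformal blocks in genus 0 for arbitrary Lie algebras}, J. Math. Pures Appl. \textbf{98} (2012), 367--389.

\bibitem[BFS]{BFS} R.~Bezrukavnikov, M.~Finkelberg and V.~Schechtman, \emph{Factorizable sheaves and quantum groups}, Lecture Notes in Math. 1691, Springer, 1998.

\bibitem[Bi02]{Bi02} S.~Bigelow, \emph{Representations of braid groups}, Proc. ICM Beijing 2002, vol.~II, 37--45.

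\bibitem[Bi04]{Bi04} S.~Bigelow, \emph{Homological representations of the Iwahori--Hecke algebra}, Geom. Topol. Monogr. \textbf{7} (2004), 493--507.

\bibitem[BM]{BM} S.~Bigelow and J.~Martel, \emph{Quantum groups from homologies of configuration spaces}, arXiv:2405.06982.

\bibitem[CS]{CS} D.~C.~Cohen and A.~I.~Suciu, \emph{Homology of iterated semidirect products of free groups}, J. Pure Appl. Algebra \textbf{126} (1998), 87--120.

\bibitem[De]{De} S.~Devadoss, \emph{Tessellations of moduli spaces and the mosaic operad}, Contemp. Math. \textbf{239} (1999), 91--114.

\bibitem[DJ86]{DJ86} R.~Dipper and G.~James, \emph{Representations of Hecke algebras of general linear groups}, Proc. London Math. Soc. (3) \textbf{52} (1986), 20--52.

\bibitem[DJ87]{DJ87} R.~Dipper and G.~James, \emph{Blocks and idempotents of Hecke algebras of general linear groups}, Proc. London Math. Soc. (3) \textbf{54} (1987), 57--82.

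\bibitem[FW]{FW} G.~Felder and C.~Wieczerkowski, \emph{Topological representations of the quantum group $U_q(sl_2)$}, Comm. Math. Phys. \textbf{138} (1991), 583--605.

\bibitem[Ja]{Ja} G.~James, \emph{On the decomposition matrices of the symmetric groups II}, J. Algebra \textbf{43} (1976), 45--54.

\bibitem[La90]{La90} R.~J.~Lawrence, \emph{Homological representations of the Hecke algebra}, Comm. Math. Phys. \textbf{135} (1990), 141--191.

\bibitem[La96]{La96} R.~J.~Lawrence, \emph{Braid group representations associated with $\mathfrak{sl}_m$}, J. Knot Theory Ramifications \textbf{5} (1996), 637--660.

\bibitem[LLT]{LLT} A.~Lascoux, B.~Leclerc and J.-Y.~Thibon, \emph{Hecke algebras at roots of unity and crystal bases of quantum affine algebras}, Comm. Math. Phys. \textbf{181} (1996), 205--263.

\bibitem[L\"u]{Lu} M.~L\"udde, \emph{Generalised Magnus modules over the braid group}, arXiv preprint, October 1995.

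\bibitem[Mar]{Mar} J.~Martel, \emph{A homological model for $U_q\mathfrak{sl}(2)$ Verma modules and their braid representations}, Geom. Topol. \textbf{26} (2022), 1225--1289.

\bibitem[SV]{SV} V.~Schechtman and A.~Varchenko, \emph{Quantum groups and homology of local systems}, in: Algebraic geometry and analytic geometry (Tokyo, 1990), Springer, 1991, 182--197.

\end{thebibliography}

\end{document}
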